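\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb, mathtools, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\title[Small asymptotic translation lengths]{Small asymptotic translation lengths on the curve graph come from fibered faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{curve graph, pseudo-Anosov, asymptotic translation length, fibered face, universal finiteness, Heegaard genus}

\begin{document}

\begin{abstract}
Baik, Shin and Wu showed that fibered faces of positive dimension produce pseudo-Anosov maps $\psi:\Sigma\to\Sigma$ whose asymptotic translation length $l_\psi$ on the curve graph is much smaller than $1/\chi$, where $\chi=|\chi(\Sigma)|$. We prove a converse. For every pseudo-Anosov map, the mapping torus with its singular orbits removed has a fiber $F$ with $|\chi(F)|\le C\,l_\psi\chi^2\log^2\chi$, where $C$ is a universal constant. When $l_\psi$ has the least possible order $1/\chi^2$, we obtain a curve graph counterpart of the universal finiteness theorem of Farb, Leininger and Margalit: all such maps come from the fibered cones of pseudo-Anosov maps on finitely many surfaces. We also characterize these maps by their position in a two-dimensional subcone. As an application, we bound the Heegaard genus of a mapping torus in terms of the asymptotic translation length of its monodromy.
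\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected oriented surface of genus $g$ with $p$ punctures, where $3g+p\ge5$, and write $\chi=|\chi(\Sigma)|$. The {\em curve graph} $\C(\Sigma)$ has a vertex for each isotopy class of essential simple closed curves, and an edge of length one for each pair of classes with disjoint representatives. The {\em asymptotic translation length} of a homeomorphism $\psi$ is
$$l_\psi=\lim_{j\to\infty}\frac{d_\C(c,\psi^j(c))}{j},$$
where $c$ is any vertex. It is positive for pseudo-Anosov maps by Masur--Minsky \cite{MM}. Gadre--Tsai \cite{GT} showed that these maps satisfy $l_\psi\gtrsim1/\chi^2$, and that this order is attained on closed surfaces. Here $X\lesssim Y$ means that $X/Y$ is bounded above, and $X\asymp Y$ means that $X\lesssim Y\lesssim X$. As in \cite{KS,BSW}, a sequence of pseudo-Anosov maps has {\em small asymptotic translation length} if $l_\psi\asymp1/\chi^2$ along the sequence.

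Fibered 3-manifolds supply many such sequences. Kin--Shin \cite{KS} found them along arithmetic progressions in a fibered cone. Baik--Shin--Wu \cite{BSW} proved that
\begin{equation}\label{eq:BSW}
l_\psi\lesssim \chi^{-1-1/r}
\end{equation}
for the monodromies in an $(r+1)$-dimensional rational slice of a proper subcone of a fibered cone. In particular, two-dimensional proper subcones give small asymptotic translation length. Finer results were obtained by Baik--Kin--Shin--Wu \cite{BKSW}, and for the arc complex by Strenner \cite{St}. All of these start from a given 3-manifold, and their constants depend on it.

For stretch factors one can also go in the opposite direction. The universal finiteness theorem of Farb--Leininger--Margalit \cite{FLM} (see also Agol \cite{Ag}) says that the pseudo-Anosov maps with $\log\lambda(\psi)\le P/\chi$, once punctured at their singularities, are monodromies of finitely many 3-manifolds. So fibered cones account for all small stretch factors. That theorem does not apply to small $l_\psi$, which places no bound on $\chi\log\lambda(\psi)$; see Proposition \ref{prop:infinite}.

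In this paper we show that fibered cones account for small translation lengths on the curve graph as well. Given a pseudo-Anosov map $\psi$, let $\Sigma^\circ$ be $\Sigma$ with the singular points of the invariant foliations removed. Let $M$ be the mapping torus of $\psi$ on $\Sigma^\circ$, let $\alpha\in H^1(M;\Z)$ be the class of this fibration, and let $\C_\psi\subset H^1(M;\R)$ be the open fibered cone containing $\alpha$. By the {\em complexity} of a fiber $F$ we mean $|\chi(F)|$. Our main result makes no assumption on $M$.

\begin{thm}\label{thm:main}
There is a universal constant $C$ with the following property. Let $\psi$ be a pseudo-Anosov map of $\Sigma$, let $K=C\,l_\psi\chi^2\log^2\chi$, and suppose that $K<\chi$. Then:
\begin{enumerate}
\item $\alpha=a\alpha_0+b\alpha_1$, where $a,b$ are positive integers and $\alpha_0,\alpha_1\in\C_\psi$ are linearly independent primitive classes whose fibers have complexity at most $K$;
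\item $\alpha_0$ and $\alpha_1$ vanish on the loops around all but at most $K$ of the punctures of $\Sigma^\circ$;
\item $\Sigma^\circ$ has an ideal triangulation $T$ such that $\psi$ sends all but at most $K$ triangles of $T$ to triangles of $T$.
\end{enumerate}
If $l_\psi\le\chi^{-1-1/r}$ for an integer $r\ge1$, and $\chi$ is large enough in terms of $r$, then the same conclusions hold with $K=Cr^2\,l_\psi\chi^2$.
\end{thm}

Thus, once $l_\psi$ falls below $1/(C\chi\log^2\chi)$, the surface $\Sigma^\circ$ is a cut-and-paste sum of copies of two simpler fibers. By (2), these fibers already appear after at most $K$ singular points are removed. The threshold is optimal up to the logarithms. Indeed, Baik--Shin \cite{BS} found elements of the Torelli group with $l_\psi\asymp1/g$, and for these $b_1(M)\ge2g+1$, so every fiber of $M$ has complexity at least $2g-1$.

At the other end of the range we get a finiteness theorem and a classification.

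\begin{thm}\label{thm:finite}
\begin{enumerate}
\item For every $P>0$ there is a finite set of surfaces such that, for every $\Sigma$ and every pseudo-Anosov map $\psi$ of $\Sigma$ with $l_\psi\le P/\chi^2$, some fiber in $\C_\psi$ is homeomorphic to one of them.
\item A sequence of pseudo-Anosov maps with $\chi\to\infty$ has small asymptotic translation length if and only if, for all but finitely many terms,
$$\alpha=x\xi+y\xi'\qquad\text{with real numbers }x,y\gtrsim\chi,$$
where $\xi,\xi'$ are linearly independent integral classes in the closure of $\C_\psi$.
\end{enumerate}
\end{thm}

The classes $\xi,\xi'$ automatically have bounded Thurston norm. So the condition in (2) is the two-dimensional hypothesis of \cite{BSW}, except that the 3-manifold may vary along the sequence. It has to be allowed to vary: by Proposition \ref{prop:infinite}, the finite set of surfaces in (1) cannot be replaced by a finite set of 3-manifolds.

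Both theorems come from an estimate for $l_\psi$ in terms of the shape of $\C_\psi$. Let $H=H_1(M;\Z)/\text{torsion}$, and let $\D\subset H\otimes\R$ be the closed cone dual to $\C_\psi$. For a rational subspace $L\subset H^1(M;\R)$ containing $\alpha$, let $H_L$ and $\D_L$ be the images of $H$ and $\D$ in $L^*$. The polytope
$$R_L=\{z\in\D_L:\alpha(z)=1\}$$
is the rotation set of $\psi$ in the corresponding abelian cover. Let $\mu_L$ be its {\em covering radius}, that is, the least $k\ge0$ such that the translates of $kR_L$ by $H_L\cap\ker\alpha$ cover the hyperplane $\{\alpha=k\}$. We write $\mu$ when $L=H^1(M;\R)$. Note that $\mu=0$ if $b_1(M)=1$.

\begin{thm}\label{thm:formula}
There is a universal constant $C$ such that every pseudo-Anosov map $\psi$ satisfies the following.
\begin{enumerate}
\item $|1/l_\psi-\mu|\le C\chi\log^2\chi$.
\item For every integer $r\ge1$ there is a rational subspace $L\ni\alpha$ of dimension at most $r+1$ with
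$|1/l_\psi-\mu_L|\le Cr\,\chi^{1+1/(r+1)}\log^2\chi$.
\end{enumerate}
\end{thm}

Part (2) is a converse to \eqref{eq:BSW} for every $r$. If an arbitrary sequence with $\chi\to\infty$ satisfies \eqref{eq:BSW}, then there are slices $L$ of dimension at most $r+1$ with $l_\psi\mu_L\to1$.

Lattice arrangements of rotation sets already occur in \cite{BSW}. For a fixed manifold, Strenner \cite{St} related translation lengths on the arc complex to Frobenius numbers and lattice coverings (compare Kannan \cite{Ka}). We follow him in using veering triangulations and a theorem of Minsky--Taylor \cite{MT}. Lower bounds for $l_\psi$ by a mixing time go back to \cite{GT,GHKL}. What is new here is that nothing depends on $M$, and for this we have to {\em construct} cohomology classes out of slow mixing. We do so by showing that $\alpha$ factors through a group defined by the short additive relations among the periods of short loops. This idea is modeled on the universal ambient group of Freiman's theory of set addition; see \cite[Chapter 5]{TV}.

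We do not know the right power of the logarithm.

\begin{ques}
Can $\log^2\chi$ be replaced by $\log\chi$ in Theorems \ref{thm:main} and \ref{thm:formula}? Does $b_1(M)=1$ imply $l_\psi\gtrsim1/\chi$?
\end{ques}

As an application, we show that the Heegaard genus of the mapping torus of $\psi$ is at most $C\,l_\psi\chi^2\log^2\chi$, and that it is bounded along every sequence with small asymptotic translation length (Corollary \ref{cor:heegaard}). This complements the theorem of Biringer--Souto \cite{BiS} that, for a closed fiber, large translation distance forces the fundamental group to have the maximal rank $2g+1$. We also improve the Gadre--Tsai bound to $l_\psi\gtrsim1/(\chi\log^2\chi)$ for the simplest fiber of every fibered cone (Corollary \ref{cor:simplest}).

\subsection*{Outline}
In Section 2 we recall the facts about covering radii and veering triangulations that we need. In Section 3 we bound $l_\psi$ from both sides using walks in the dual graph of the veering triangulation. Section 4 contains the key step, the construction of cohomology classes from the weights of these walks, and the proof of Theorem \ref{thm:formula}. In Section 5 we prove Theorems \ref{thm:main} and \ref{thm:finite}. Section 6 gives applications and examples.

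\medskip
\section{Notation and background}

Throughout, $C_1,C_2,\dots$ are universal constants, and $n=|\chi(\Sigma^\circ)|$. By the Euler--Poincar\'e formula, $\psi$ has at most $2\chi$ singular points in $\Sigma$, so
$$2\le\chi\le n\le3\chi .$$
The Thurston norm $\|\cdot\|$ is linear on the rational polyhedral cone $\overline{\C_\psi}$, and the norm of a primitive class in $\C_\psi$ is the complexity of its fiber \cite{Th}.

Let $L\ni\alpha$ be a rational subspace. Then $R_L$ is a compact convex polytope of dimension $\dim L-1$. The covering property that defines $\mu_L$ holds for all $k\ge\mu_L$, and it is preserved by projection, so $\mu_L\le\mu$. If $k\ge\mu_L$ is an integer, then $\{\alpha=k\}$ contains a point of $H_L$, because $\alpha$ is primitive. Hence $kR_L$ contains a point of $H_L$.

If $\dim L=2$, complete $\alpha$ to a basis $(\alpha,\beta)$ of $L\cap H^1(M;\Z)$. Then $\beta(R_L)$ is an interval of length $1/\mu_L$. The flatness theorem lets us pass to this case.

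\begin{prop}[{\cite{KL}}]\label{prop:flat}
If $\dim L=r+1\ge2$, there is a rational plane $L'$ with $\alpha\in L'\subset L$ and $\mu_{L'}\ge\mu_L/(C_1r^2)$.
\end{prop}

Indeed, Kannan--Lov\'asz show that a convex body in $\R^r$ with covering radius $\mu_L$ has width at most $C_1r^2/\mu_L$ with respect to some primitive integral functional. Extend this functional from $H_L\cap\ker\alpha$ to an integral functional $\beta$ on $H_L$, and let $L'$ be spanned by $\alpha$ and $\beta$.

The invariant foliations give $\Sigma^\circ$ a flat metric, in which $\psi$ stretches the horizontal direction. A {\em saddle connection} is a straight arc in $\Sigma^\circ$ with both ends at punctures. Two saddle connections {\em cross} if they meet transversely, and in that case they cannot be made disjoint by isotopy. Let $\Psi$ be the deck transformation of the infinite cyclic cover $\Sigma^\circ\times\R\to M$ with $\alpha(\Psi)=1$. It acts on $\Sigma^\circ$ as $\psi^{-1}$.

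\begin{prop}[{\cite{Ag,Gu}}]\label{prop:veering}
The manifold $M$ has an ideal triangulation $\tau$, the {\em veering triangulation}, whose lift $\widetilde\tau$ to $\Sigma^\circ\times\R$ has the following properties.
\begin{itemize}
\item The tetrahedra correspond to the maximal immersed rectangles with horizontal and vertical sides and no puncture in the interior. Such a rectangle has one puncture in the interior of each side. The edges of the tetrahedron are the saddle connections joining these punctures. The {\em bottom} edge joins the vertical sides and the {\em top} edge joins the horizontal sides.
\item The tetrahedra below and above a face are obtained by extending the bounding rectangle of that face horizontally and vertically, respectively.
\item $\widetilde\tau$ is layered: there is a $\Psi$-invariant bi-infinite sequence of ideal triangulations of $\Sigma^\circ$, each obtained from the previous one by exchanging the bottom edge of a tetrahedron for its top edge, in which every tetrahedron is used once.
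\end{itemize}
\end{prop}

Fix a triangulation $T_0$ in this sequence and put $T_j=\Psi^jT_0$. Each $T_j$ has $2n$ triangles. A tetrahedron $x$ of $\widetilde\tau$ lying between $T_j$ and $T_{j+1}$ has {\em height} $h(x)=j$.

The 2-complex dual to $\tau$ is a spine of $M$. Let $\Gamma$ be its 1-skeleton, with every edge directed upward. A {\em walk} is a directed edge path. Every vertex of $\Gamma$ has two incoming and two outgoing edges. Hence $\Gamma$ is strongly connected, and the sum $E$ of all its edges is a 1-cycle.

The {\em weight} $|\gamma|$ of a walk $\gamma$ is the increase of $h$ along a lift of $\gamma$. The weights of the edges form a nonnegative integral cocycle representing $\alpha$. The weight of an edge is the number of triangles of $T_0$ that project to its dual face, so the total weight is $\alpha(E)=2n$. The size of $\Gamma$ is not bounded in terms of $n$, but we have the following.
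\begin{enumerate}
\item[(W1)] A walk with no repeated edge has weight at most $2n$. We fix a vertex $o$ and, for each vertex $v$, walks $\pi_v$ from $o$ to $v$ and $\pi'_v$ from $v$ to $o$, each of weight at most $2n$.
\item[(W2)] The 2-cell dual to an edge $e$ of $\tau$ is bounded by two walks, both running from the tetrahedron with top edge $e$ to the tetrahedron with bottom edge $e$. They have equal weights. Each edge of $\Gamma$ occurs three times in total in the boundaries of 2-cells, so this common weight is at most $3n$.
\item[(W3)] A {\em step} is a path in some $T_j$ joining the centers of two triangles across a common edge $e$. It lies in the 2-cell dual to $e$, so it is homotopic to an arc of the boundary of that cell. Hence a path of $m$ steps is homotopic in $M$, relative to its ends, to a path in $\Gamma$ that runs over each half-edge at most $3m$ times.
\end{enumerate}

We will use two more results on veering triangulations.

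\begin{prop}[{\cite[Section 5]{LMT}}]\label{prop:cone}
The cone $\D$ is spanned by the classes of the closed walks in $\Gamma$. Moreover, $\|\xi\|=\xi(E)/2$ for all $\xi\in\overline{\C_\psi}$.
\end{prop}

Equivalently, $\D$ consists of the classes of 1-cycles with nonnegative coefficients, and it is spanned by the simple closed walks.

\begin{prop}[{\cite[Theorem 1.4]{MT}}]\label{prop:MT}
Any two edges of $\widetilde\tau$ are joined by a geodesic in the arc graph $\mathcal A(\Sigma^\circ)$ all of whose vertices are edges of $\widetilde\tau$.
\end{prop}

\medskip
\section{Description of the translation length by walks}

We begin with the lower bound for $l_\psi$.

\begin{prop}\label{prop:lower}
Let $k_1\ge0$, and suppose that every integer $k\ge k_1$ is the weight of a closed walk based at $o$. Then $1/l_\psi\le k_1+7n$.
\end{prop}

\begin{proof}
Step 1. {\em Edges of very different heights cross.} Let $x,x'$ be tetrahedra of $\widetilde\tau$ lying over vertices $v,v'$, with $h(x')-h(x)\ge k_1+4n$. By (W1) there is a closed walk $\gamma$ at $o$ such that $\pi'_v\gamma\pi_{v'}$ has weight exactly $h(x')-h(x)$. This walk lifts to a walk from $x$ to $x'$.

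Say that a rectangle $Q'$ {\em lies over} a rectangle $Q$ if they have a common subrectangle with the full height of $Q$ and the full width of $Q'$. This relation is transitive, and by Proposition \ref{prop:veering} it holds for the tetrahedra above and below a face. So the rectangle $Q'$ of $x'$ lies over the rectangle $Q$ of $x$. The bottom edge of $x$ traverses the common subrectangle from left to right and avoids its horizontal sides. The top edge of $x'$ traverses it from bottom to top. They therefore meet at an interior point of the top edge, and so they cross.

For an edge $e$ of $\widetilde\tau$, let $h(e)$ be the height of the tetrahedron with bottom edge $e$. By (W2), the tetrahedron with top edge $e$ has height at least $h(e)-3n$. Thus $e$ and $e'$ cross whenever $h(e')-h(e)\ge k_1+7n$. Since $h(\Psi^je)=h(e)+j$, Proposition \ref{prop:MT} gives
\begin{equation}\label{eq:arc}
d_{\mathcal A}(e,\psi^je)\ge j/(k_1+7n)\qquad(j\ge1).
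\end{equation}

Step 2. {\em From arcs in $\Sigma^\circ$ to curves in $\Sigma$.} An essential simple closed curve $c$ in $\Sigma$ has a geodesic representative in the completed flat metric that is a concatenation of saddle connections; see \cite[Section 2]{DLR}. (If $c$ is the core of a flat cylinder, take a boundary component of the maximal cylinder.) Let $s(c)$ be the nonempty set of saddle connections that occur in such representatives.

If $c$ and $c'$ are disjoint or equal, then no member of $s(c)$ crosses a member of $s(c')$. Otherwise two lifts of the representatives to the completed universal cover of $\Sigma$ would cross at a regular point. That space is CAT(0), so they would meet nowhere else, and the corresponding lifts of $c$ and $c'$ would have linked ends.

Fix $c$ and $\sigma\in s(c)$. Choosing a saddle connection for each vertex of a geodesic from $c$ to $\psi^jc$, we get $d_{\mathcal A}(\sigma,\psi^j\sigma)\le d_\C(c,\psi^jc)$ for $j\ge1$. Divide by $j$, let $j\to\infty$, and compare with \eqref{eq:arc}.
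\end{proof}

For the upper bound we need a small curve that is essential in $\Sigma$, and not merely in $\Sigma^\circ$.

\begin{lem}\label{lem:curve}
There is a set of triangles of $T_0$, any two of which are joined by at most $C_2\log n$ steps, such that the interior $Y$ of their union contains a simple closed curve that is essential in $\Sigma$.
\end{lem}

\begin{proof}
Let $G\subset\Sigma^\circ$ be the trivalent graph dual to $T_0$. We divide its $2n$ vertices into clusters by the usual ball-growing procedure. In the subgraph induced by the vertices not yet assigned, let $B_j$ be the ball of radius $j$ about some vertex. Take as the next cluster the first $B_j$ with $|B_{j+1}|\le\frac{41}{40}|B_j|$. Then $(41/40)^j\le2n$, and at most $\frac3{40}|B_j|$ edges join $B_j$ to the remaining unassigned vertices. So the clusters are connected and have diameter at most $C_2\log n$, and the number $k$ of edges between different clusters is at most $3n/20$. Since $G$ is connected, there are at most $k+1$ clusters.

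The map $H_1(G)\to H_1(\Sigma)$ is onto. If the subgraph induced by each cluster had image of rank at most one, we would get
$$b_1(\Sigma)\le k+(k+1)<n/3+1\le\chi+1,$$
which is false. So some cluster has image of rank at least two. Let $Y'\subset Y$ be a regular neighborhood of its induced subgraph. If a component of $\partial Y'$ is essential in $\Sigma$, we are done. Otherwise each component bounds a disc or a once-punctured disc, which cannot contain $Y'$ because of the rank. Then $Y'$ is the complement of these discs, and every curve in $\Sigma$ can be isotoped into it.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\mu\le1/l_\psi+C_3\,n\log n$.
\end{prop}

\begin{proof}
Let $Y$ and the curve $c\subset Y$ be given by Lemma \ref{lem:curve}, and put $m=\lfloor C_2\log n\rfloor$. We first show that
\begin{equation}\label{eq:values}
\text{every integer greater than $1/l_\psi+6mn$ lies in $\alpha(\D\cap H)$.}
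\end{equation}
Let $k>1/l_\psi$ be an integer. Then $c$ meets $\psi^{-k}(c)$, since otherwise $l_\psi\le1/k$. A generic point of $Y\cap\psi^{-k}(Y)$ lies in triangles $\Delta\in T_0$ and $\Psi^k\Delta'\in T_k$, where $\Delta$ and $\Delta'$ belong to the set in Lemma \ref{lem:curve}. Following this point through the diagonal exchanges gives a directed path in the lift of $\Gamma$ from the center of $\Delta$ to the center of $\Psi^k\Delta'$. Continue to the center of $\Psi^k\Delta$ by at most $m$ steps. The result projects to a loop in $M$ on which $\alpha$ takes the value $k$. By (W3), this loop is homologous to an integral 1-cycle on $\Gamma$ with all coefficients at least $-3m$. Adding $3mE$ gives an element of $\D\cap H$ on which $\alpha$ equals $k+6mn$. This proves \eqref{eq:values}.

Now let $z$ be a real 1-cycle on $\Gamma$ with $\alpha(z)>1/l_\psi+6mn+4n$. By the integrality theorem for circulations, there is an integral 1-cycle whose coefficients differ from those of $z$ by at most one. Subtracting $E$ from it, we get an integral 1-cycle $z'$ with $0\le z-z'\le2E$ coefficientwise. Hence $z-z'\in\D$ and $\alpha(z')\ge\alpha(z)-4n$. By \eqref{eq:values}, there is $z''\in\D\cap H$ with $\alpha(z'')=\alpha(z')$. In homology,
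$$z=(z-z'+z'')+(z'-z'')\in\D+(H\cap\ker\alpha).$$
Therefore $\mu\le1/l_\psi+6mn+4n$.
\end{proof}

\medskip
\section{The relationship between weights of walks and the fibered cone}

By Proposition \ref{prop:lower}, if $l_\psi$ is small then some large integer is not the weight of a closed walk at $o$. In this section we show that this can only happen for a cohomological reason. Put $N=7n$.

\begin{prop}\label{prop:key}
For every integer $u\ge2$ there is a rational subspace $L\ni\alpha$ of $H^1(M;\R)$ such that:
\begin{enumerate}
\item $\dim L\le3\log_2N$ and $\displaystyle\binom{u+\dim L}{u}\le uN+1$;
\item every integer $k\ge\mu_L+C_4\,u\,n\log^2n$ is the weight of a closed walk based at $o$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A\subset\{0,1,\dots,N\}$ be the set of weights, not exceeding $N$, of closed walks in $\Gamma$. These walks may be based at any vertex. We include the trivial walks, so $0\in A$.

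\smallskip
Step 1. {\em A vector space defined by the short relations in $A$.} Let $B\subset A$ be maximal among the subsets all of whose subset sums are distinct, and let $d=|B|$. Then $2^d\le dN+1\le N^2+1$, so $d\le3\log_2N$. Define $\sigma:\R^B\to\R$ by $\sigma(y)=\sum_{b\in B}y_b\,b$. By the maximality of $B$, for each $a\in A$ we can choose
$$\widehat a\in\{-1,0,1\}^B\quad\text{with}\quad\sigma(\widehat a)=a.$$
We take $\widehat 0=0$, and for $b\in B$ we take $\widehat b$ to be the corresponding basis vector. A {\em relation} is a vector
$$\widehat a_1+\dots+\widehat a_u-\widehat a'_1-\dots-\widehat a'_u,\qquad\text{where } a_i,a_i'\in A\text{ and }\textstyle\sum a_i=\sum a'_i .$$
Relations are integral vectors in $\ker\sigma$ with entries of absolute value at most $2u$. Let $V$ be their span, let $U=\R^B/V$, and let $\rho=\dim U\le d$.

Choose $b_1,\dots,b_\rho\in B$ whose basis vectors project to a basis of $U$. Consider the sums $\sum x_ib_i$ with integers $x_i\ge0$ and $\sum x_i\le u$. They are pairwise distinct, since a coincidence would give a relation among these basis vectors. They all lie in $\{0,\dots,uN\}$. Hence
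\begin{equation}\label{eq:count}
\binom{u+\rho}{u}\le uN+1.
\end{equation}

\smallskip
Step 2. {\em A cohomology class with values in $U$.} For a closed walk $\gamma$ of weight $a\le N$, let $\langle\gamma\rangle$ be the image of $\widehat a$ in $U$. It depends only on the weight of $\gamma$. For an edge $e$ of $\Gamma$ from $v$ to $v'$, put
$$\varphi(e)=\langle\pi_v\,e\,\pi'_{v'}\rangle-\langle\pi_{v'}\pi'_{v'}\rangle .$$
Both terms are defined, by (W1). We claim that every walk $\gamma$ from $v$ to $v'$ with $|\gamma|\le3n$ satisfies
\begin{equation}\label{eq:walk}
\varphi(\gamma)=\langle\pi_v\,\gamma\,\pi'_{v'}\rangle-\langle\pi_{v'}\pi'_{v'}\rangle .
\end{equation}
This is clear for trivial walks. Suppose it holds for $\gamma$, and let $e$ be an edge from $v'$ to $v''$ with $|\gamma e|\le3n$. We have
$$|\pi_v\gamma\pi'_{v'}|+|\pi_{v'}e\pi'_{v''}|=|\pi_v\gamma e\pi'_{v''}|+|\pi_{v'}\pi'_{v'}|,$$
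and all four weights are at most $N$. Since $u\ge2$, the same identity holds with $\langle\cdot\rangle$ in place of $|\cdot|$. This gives \eqref{eq:walk} for $\gamma e$, and the claim follows by induction.

By (W2), the two walks bounding a 2-cell have the same ends and the same weight, which is at most $3n$. So $\varphi$ takes the same value on them, by \eqref{eq:walk}. Thus $\varphi$ is a cocycle. It defines a linear map
$$\Phi:H\otimes\R\to U$$
that sends $H$ into the image of $\Z^B$.

Let $\gamma$ be a simple closed walk based at $v$. Then $|\gamma|\le2n$ and $|\pi_v\gamma\pi'_v|=|\gamma|+|\pi_v\pi'_v|$, so \eqref{eq:walk} gives $\Phi(\gamma)=\langle\gamma\rangle$. By Proposition \ref{prop:cone}, these walks span the cone $\D$, and hence also the vector space $H\otimes\R$. It follows that $\sigma\circ\Phi=\alpha$, and that $\Phi(\D)$ lies in the cone spanned by the images of the vectors $\widehat a$, $a\in A$.

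Let $L=\{\lambda\circ\Phi:\lambda\in U^*\}$. This is a rational subspace, it contains $\alpha$, and $\dim L\le\rho$. Statement (1) follows from $\rho\le d$ and \eqref{eq:count}.

\smallskip
Step 3. {\em From lattice points to closed walks.} For each $a\in A$, choose a closed walk $\gamma$ of weight $a$, based at $v$ say, and put $a^*=|\pi_v\pi'_v|\in A$. The walks $\pi_v\gamma^j\pi'_v$ show that
\begin{equation}\label{eq:loops}
a^*+ja\ \text{ is the weight of a closed walk at $o$ for every integer $j\ge0$.}
\end{equation}
Put $J=2d(u+1)$ and $k_0=\sum_{b\in B}(b^*+Jb)$. Then $k_0\le d(J+1)N\le C_4\,u\,n\log^2n$.

Let $k\ge\mu_L$ be an integer. Since $kR_L$ contains a point of $H_L$, there is $z\in H$ with $\alpha(z)=k$ and $\Phi(z)\in\Phi(\D)$. Let $y\in\Z^B$ represent $\Phi(z)$, so that $\sigma(y)=k$. By Carath\'eodory's theorem for cones in $U$, and since $\dim V\le d$, we can write
$$y=\sum_ix_i\,\widehat a_i+\sum_jc_j\,v_j .$$
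Here each sum has at most $d$ terms, $a_i\in A$, $x_i\ge0$, $c_j\in\R$, and the $v_j$ are relations. The vector
$$y'=y-\sum_i\big(\lfloor x_i\rfloor\,\widehat a_i+\widehat{a_i^*}\big)-\sum_j\lfloor c_j\rfloor\,v_j$$
is integral, and its entries have absolute value at most $2d+2ud=J$. Applying $\sigma$ and adding $k_0$, we get
$$k+k_0=\sum_i\big(a_i^*+\lfloor x_i\rfloor a_i\big)+\sum_{b\in B}\big(b^*+(y'_b+J)\,b\big).$$
By \eqref{eq:loops}, every summand is the weight of a closed walk at $o$. Concatenating these walks gives one of weight $k+k_0$. Since $k_0$ does not depend on $k$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $L$ be given by Proposition \ref{prop:key}. Propositions \ref{prop:lower} and \ref{prop:upper} give
\begin{equation}\label{eq:sandwich}
1/l_\psi-C_5\,u\,\chi\log^2\chi\ \le\ \mu_L\ \le\ \mu\ \le\ 1/l_\psi+C_5\,\chi\log\chi .
\end{equation}
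Taking $u=2$ proves (1).

For (2), let $j=\lceil2N^{1/(r+1)}\rceil$ and $u=(r+2)j$. Then $j^{r+1}\ge2^{r+1}N\ge(r+2)N$. If $\dim L\ge r+2$, counting the vectors with $r+2$ entries in $\{0,\dots,j\}$ would give
$$\binom{u+\dim L}{u}\ge(j+1)^{r+2}>j^{r+2}+1\ge uN+1,$$
contrary to Proposition \ref{prop:key}. So $\dim L\le r+1$, and (2) follows from \eqref{eq:sandwich}.
\end{proof}

\medskip
\section{Small asymptotic translation lengths and small fibers}

In this section we prove the first two theorems. We begin by describing what a plane with large covering radius looks like.

\begin{prop}\label{prop:plane}
Let $L\ni\alpha$ be a rational plane, put $w=1/\mu_L$, and suppose that $2nw<1$. Then conclusions (1)--(3) of Theorem \ref{thm:main} hold with $K=36n^2w$. Moreover, $\alpha=x\xi+y\xi'$ with $x,y\ge1/(2nw)$, where $\xi,\xi'\in\overline{\C_\psi}$ are linearly independent integral classes.
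\end{prop}

\begin{proof}
Let $(\alpha,\beta)$ be a basis of $L\cap H^1(M;\Z)$ and let $[s,t]=\beta(R_L)$, so that $t-s=w>0$. By Proposition \ref{prop:cone}, each endpoint equals $\beta(\gamma)/|\gamma|$ for some simple closed walk $\gamma$. So $s$ and $t$ are rational, with denominators $q_s,q_t\le2n$. The classes $\xi=q_s(\beta-s\alpha)$ and $\xi'=q_t(t\alpha-\beta)$ are integral and nonnegative on $\D$, and
$$\alpha=\frac{\xi}{q_sw}+\frac{\xi'}{q_tw}.$$
This proves the last statement.

(1) Let $p/q$ be a fraction of least denominator in $[s,t]$. Then $q\le2n$. It differs from at least one endpoint, so $w\ge1/(2nq)$, that is, $q\ge1/(2nw)>1$. Let $p_0/q_0<p/q<p_1/q_1$ be its Farey parents, so that
$$p_0+p_1=p,\qquad q_0+q_1=q,\qquad p_1q_0-p_0q_1=1,\qquad q_0,q_1\ge1 .$$
Their denominators are less than $q$, so $p_0/q_0<s$ and $t<p_1/q_1$. Therefore the classes
$$\alpha_0=q_0\beta-p_0\alpha,\qquad\alpha_1=p_1\alpha-q_1\beta$$
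are positive on $\D\setminus\{0\}$, and so lie in $\C_\psi$. They form a basis of $L\cap H^1(M;\Z)$, and $\alpha=q_1\alpha_0+q_0\alpha_1$.

Since $q_1\|\alpha_0\|+q_0\|\alpha_1\|=n$, the smaller of the two norms is at most $n/q\le2n^2w$. Since $E\in\D$ and $\alpha(E)=2n$, the number $\beta(E)/2n$ lies in $[s,t]$. By Proposition \ref{prop:cone},
$$\big|\,\|\alpha_0\|-\|\alpha_1\|\,\big|=\tfrac12\,|(q\beta-p\alpha)(E)|=nq\,\Big|\frac{\beta(E)}{2n}-\frac pq\Big|\le nqw\le2n^2w .$$
So both norms are at most $4n^2w$.

(2) Let $\nu$ be the loop around a puncture at which $m$ corners of triangles of $T_0$ meet. It is homotopic to a closed path of $m$ steps, so $3mE\pm\nu\in\D$ by (W3). The class $\beta-s\alpha$ is nonnegative on $\D$, and $\alpha(\nu)=0$. Hence
$$|\beta(\nu)|\le3m\,(\beta-s\alpha)(E)\le6mnw .$$
There are $6n$ corners in total, so the integers $|\beta(\nu)|$ sum to at most $36n^2w$. Wherever $\beta(\nu)=0$, both $\alpha_0$ and $\alpha_1$ vanish on $\nu$.

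(3) Each $\alpha_i$ is represented by a nonnegative integral cocycle $c_i$ on $\Gamma$. To see this, start with any integral representative $c_i'$, and let $f(v)$ be its least value on a walk from $o$ to $v$. This minimum exists because $c_i'$ is nonnegative on closed walks. For an edge $e$ from $v$ to $v'$, put $c_i(e)=c'_i(e)+f(v)-f(v')$.

The cocycle $c=q_1c_0+q_0c_1$ represents $\alpha$. Its support has at most $\alpha_0(E)+\alpha_1(E)\le16n^2w$ edges. Its lift is the coboundary of an integer-valued function $h'$ on the tetrahedra of $\widetilde\tau$. We have $h'(\Psi x)=h'(x)+1$, so $h'-h$ is bounded. Let $T'_j$ be the set of faces of $\widetilde\tau$ whose lower and upper tetrahedra $x,x'$ satisfy $h'(x)<j\le h'(x')$.

The faces lying over a generic point of $\Sigma^\circ$ form a bi-infinite walk, along which $h'$ is nondecreasing and unbounded in both directions. So exactly one of them belongs to $T'_j$. Since the faces are flat triangles bounded by saddle connections, $T'_j$ is an ideal triangulation of $\Sigma^\circ$. Also $T'_1=\psi^{-1}(T'_0)$. A face of $T'_0\setminus T'_1$ has $h'(x)<h'(x')=0$, and there is just one such face over each edge in the support of $c$. So $T=T'_0$ has the required property.
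\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis $K<\chi$ says that $1/l_\psi>C\chi\log^2\chi$. Let $L$ be given by Proposition \ref{prop:key} with $u=2$. If $C\ge4C_5$, then \eqref{eq:sandwich} gives $\mu_L\ge1/(2l_\psi)$. In particular $\dim L\ge2$. Since $\dim L\le3\log_2N$, Proposition \ref{prop:flat} gives a rational plane $L'\ni\alpha$ with
$$w=1/\mu_{L'}\le C_6\,l_\psi\log^2\chi .$$
If also $C\ge324\,C_6$, then $36n^2w\le K<\chi\le n$. So $2nw<1$, and Proposition \ref{prop:plane} applies.

Now suppose that $l_\psi\le\chi^{-1-1/r}$. For $\chi$ large in terms of $r$, Theorem \ref{thm:formula}(2) gives a subspace $L$ of dimension at most $r+1$ with $\mu_L\ge1/(2l_\psi)$. Proposition \ref{prop:flat} then gives a plane with
\begin{equation}\label{eq:w}
w\le2C_1r^2\,l_\psi .
\end{equation}
For large $\chi$ we have $2nw\le12C_1r^2\chi^{-1/r}<1$. So Proposition \ref{prop:plane} applies again, and $36n^2w\le648\,C_1r^2\,l_\psi\chi^2$.
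\end{proof}

For the sufficiency in Theorem \ref{thm:finite}(2) we need one more observation.

\begin{lem}\label{lem:xy}
If $\alpha=x\xi+y\xi'$ with $x,y>0$, where $\xi,\xi'\in\overline{\C_\psi}$ are linearly independent integral classes, then $1/l_\psi\ge xy-C_3\,n\log n$.
\end{lem}

\begin{proof}
Let $L$ be spanned by $\xi$ and $\xi'$. Choose a basis $(z_0,z_1)$ of $H_L$ with $\alpha(z_0)=0$ and $\alpha(z_1)=1$. The determinant $\xi(z_0)\xi'(z_1)-\xi'(z_0)\xi(z_1)$ is a nonzero integer. Substituting $\xi'=(\alpha-x\xi)/y$ shows that it equals $\xi(z_0)/y$. So $|\xi(z_0)|\ge y$. On the other hand, $0\le\xi\le1/x$ on $R_L$. The translates of $kR_L$ by $\Z z_0$ can therefore cover a line only if $k/x\ge y$. Thus $\mu\ge\mu_L\ge xy$, and we conclude by Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $l_\psi\le P/\chi^2$. If $\chi$ exceeds some bound $\chi_0(P)$, then $l_\psi\le\chi^{-3/2}$, and Theorem \ref{thm:main} with $r=2$ gives a fiber of complexity at most $4CP$. Otherwise $\Sigma^\circ$ itself has complexity at most $3\chi_0(P)$. This proves (1).

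For large $\chi$, \eqref{eq:w} gives a plane with $w\le8C_1P/\chi^2$. Proposition \ref{prop:plane} then gives $\alpha=x\xi+y\xi'$ with $x,y\ge\chi/(48C_1P)$. Conversely, if $x,y\gtrsim\chi$, then $l_\psi\lesssim1/\chi^2$ by Lemma \ref{lem:xy}, and $l_\psi\gtrsim1/\chi^2$ by \cite{GT}. This proves (2).
\end{proof}

\medskip
\section{Applications}

We first apply the main theorem to the topology of mapping tori.

\begin{cor}\label{cor:heegaard}
There is a universal constant $C$ such that, for every pseudo-Anosov map $\psi$ of $\Sigma$, the following two numbers are at most $C\,l_\psi\chi^2\log^2\chi$: the least complexity of a fiber in $\C_\psi$, and the Heegaard genus of the mapping torus of $\psi:\Sigma\to\Sigma$. If $l_\psi\le P/\chi^2$, both are bounded in terms of $P$ alone.
\end{cor}

\begin{proof}
Let $K$ be as in Theorem \ref{thm:main}. If $K<\chi$, there is a fiber $F$ of complexity at most $K$. Otherwise $F=\Sigma^\circ$ has complexity at most $3K$.

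Regard $F$ and $M$ as compact manifolds with boundary, and choose $|\chi(F)|+1$ disjoint arcs that cut $F$ into a disc. The complement in $M$ of a neighborhood of these arcs is $F\times[0,1]$ with one 1-handle attached, which is a handlebody of genus $|\chi(F)|+2$. So $M$ and all of its Dehn fillings have Heegaard genus at most $|\chi(F)|+2\le3|\chi(F)|$. The mapping torus of $\psi:\Sigma\to\Sigma$ is such a filling. The last statement follows in the same way from Theorem \ref{thm:finite}(1).
\end{proof}

\begin{cor}\label{cor:simplest}
If no fiber in $\C_\psi$ has smaller complexity than $\Sigma^\circ$, and in particular if $b_1(M)=1$, then
$$l_\psi\ge\frac{1}{C\chi\log^2\chi},$$
where $C$ is the constant of Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
Otherwise $K<\chi\le n$, and Theorem \ref{thm:main}(1) gives a fiber of smaller complexity.
\end{proof}

For example, $b_1(M)=1$ when $\Sigma$ is closed, the singular points form a single orbit, and $\psi$ fixes no nonzero homology class. It also holds for the monodromy of a hyperbolic fibered knot in $S^3$ whose invariant foliations have no interior singularities.

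Finally, we show that the literal analogue of the theorem in \cite{FLM} fails for the curve graph.

\begin{prop}\label{prop:infinite}
There is $P>0$ such that infinitely many manifolds $M$ arise from pseudo-Anosov maps of closed surfaces with $l_\psi\le P/\chi^2$, each of them for arbitrarily large $\chi$. The numbers $\chi\log\lambda(\psi)$ of these maps are unbounded.
\end{prop}

\begin{proof}
Let $c,c'$ be separating curves that fill a closed surface $F$ of genus two, and let $\phi_k=T_c^kT_{c'}^{-1}$ be the product of Dehn twists, for $k\ge1$. By Thurston's construction \cite{Th2}, $\phi_k$ is pseudo-Anosov and $\lambda(\phi_k)\to\infty$. Let $\eta$ be the class of the fibration of its mapping torus.

Fix a connected infinite cyclic cover of $F$. Annuli around $c$ and $c'$ lift homeomorphically to it. So $\phi_k$ has a lift that commutes with the deck group and moves points by a distance bounded independently of $k$. The cover and the lift determine an integral class $\beta$ on the mapping torus with $|\beta|\le m\eta$ on all closed orbits, where the integer $m\ge1$ does not depend on $k$. By Fried \cite{Fr1,Fr2}, the classes $m\eta\pm\beta$ lie in the closure of the fibered cone of $\eta$, and all fibers in that cone are cross sections of the same flow. Hence their monodromies all have the same manifold $M=M_k$, the complement of the singular orbits.

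For $j>m$, let $\psi$ be the monodromy of the primitive class
$$j\eta+\beta=\frac{j+m}{2m}\,(m\eta+\beta)+\frac{j-m}{2m}\,(m\eta-\beta).$$
Linearity of the norm gives $2(j-m)\le\chi\le2(j+m)$. By Lemma \ref{lem:xy}, $l_\psi\le20m^2/\chi^2$ for all large $j$. As $j\to\infty$, the number $\chi\log\lambda(\psi)$ tends to $2\log\lambda(\phi_k)$, by continuity of the normalized entropy \cite{Fr2}.

A fixed manifold has only finitely many fibers of complexity at most $6$. The manifold $M_k$ has such a fiber with stretch factor $\lambda(\phi_k)$. So infinitely many of the $M_k$ are distinct.
\end{proof}

\begin{rem}
As in \cite{FLM}, some singular points do have to be removed. Kin--Takasawa \cite{KT} obtain pseudo-Anosov maps of closed surfaces from classes converging to an interior ray of a two-dimensional fibered cone of the Whitehead sister link exterior. These maps have small asymptotic translation length by Theorem \ref{thm:finite}(2). Since the link has nonzero linking number, their closed mapping tori have first Betti number one, and so have no other fiber.
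\end{rem}

\begin{thebibliography}{BKSW23}

\bibitem[Ago11]{Ag} I. Agol, {\em Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011), 1--17.

\bibitem[BKSW23]{BKSW} H. Baik, E. Kin, H. Shin and C. Wu, {\em Asymptotic translation lengths and normal generation for pseudo-Anosov monodromies of fibered 3-manifolds}, Algebr. Geom. Topol. 23 (2023); arXiv:1909.00974.

\bibitem[BS20]{BS} H. Baik and H. Shin, {\em Minimal asymptotic translation lengths of Torelli groups and pure braid groups on the curve graph}, Int. Math. Res. Not. (2020).

\bibitem[BSW18]{BSW} H. Baik, H. Shin and C. Wu, {\em An upper bound on the asymptotic translation lengths on the curve graph and fibered faces}, arXiv:1801.06638.

\bibitem[BiS19]{BiS} I. Biringer and J. Souto, {\em Ranks of mapping tori via the curve complex}, J. Reine Angew. Math. 748 (2019).

\bibitem[DLR10]{DLR} M. Duchin, C. J. Leininger and K. Rafi, {\em Length spectra and degeneration of flat metrics}, Invent. Math. 182 (2010), 231--277.

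\bibitem[FLM11]{FLM} B. Farb, C. J. Leininger and D. Margalit, {\em Small dilatation pseudo-Anosov homeomorphisms and 3-manifolds}, Adv. Math. 228 (2011), 1466--1502.

\bibitem[Fri82a]{Fr1} D. Fried, {\em The geometry of cross sections to flows}, Topology 21 (1982), 353--371.

\bibitem[Fri82b]{Fr2} D. Fried, {\em Flow equivalence, hyperbolic systems and a new zeta function for flows}, Comment. Math. Helv. 57 (1982), 237--259.

\bibitem[GHKL13]{GHKL} V. Gadre, E. Hironaka, A. Kent and C. J. Leininger, {\em Lipschitz constants to curve complexes}, Math. Res. Lett. 20 (2013), 647--656.

\bibitem[GT11]{GT} V. Gadre and C.-Y. Tsai, {\em Minimal pseudo-Anosov translation lengths on the complex of curves}, Geom. Topol. 15 (2011), 1297--1312.

\bibitem[Gu\'e16]{Gu} F. Gu\'eritaud, {\em Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016), 957--983.

\bibitem[Kan92]{Ka} R. Kannan, {\em Lattice translates of a polytope and the Frobenius problem}, Combinatorica 12 (1992), 161--177.

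\bibitem[KL88]{KL} R. Kannan and L. Lov\'asz, {\em Covering minima and lattice-point-free convex bodies}, Ann. of Math. 128 (1988), 577--602.

\bibitem[KS19]{KS} E. Kin and H. Shin, {\em Small asymptotic translation lengths of pseudo-Anosov maps on the curve complex}, Groups Geom. Dyn. 13 (2019), 883--907.

\bibitem[KT13]{KT} E. Kin and M. Takasawa, {\em Pseudo-Anosovs on closed surfaces having small entropy and the Whitehead sister link exterior}, J. Math. Soc. Japan 65 (2013); arXiv:1003.0545.

\bibitem[LMT24]{LMT} M. Landry, Y. Minsky and S. Taylor, {\em A polynomial invariant for veering triangulations}, J. Eur. Math. Soc. 26 (2024), 731--788.

\bibitem[MM99]{MM} H. Masur and Y. Minsky, {\em Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem[MT17]{MT} Y. Minsky and S. Taylor, {\em Fibered faces, veering triangulations, and the arc complex}, Geom. Funct. Anal. 27 (2017), 1450--1496.

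\bibitem[Str18]{St} B. Strenner, {\em Fibrations of 3-manifolds and asymptotic translation length in the arc complex}, arXiv:1810.07236.

\bibitem[TV06]{TV} T. Tao and V. Vu, {\em Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem[Thu86]{Th} W. P. Thurston, {\em A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem[Thu88]{Th2} W. P. Thurston, {\em On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\end{thebibliography}

\end{document}
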